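\documentclass[11pt]{article}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\Hol}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Pj}{\mathcal P}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Ker}{\mathcal N}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}

\title{Operators with Bishop's property $(\beta)$ extend to limits\\
of commuting diagonalizable operators}
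\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an operator $T$ on a complex Banach space has Bishop's
property $(\beta)$ if and only if it is the restriction of a norm limit
$S$ of pairwise commuting diagonalizable operators with finite spectrum.
The extension can be chosen so that $\sigma(S)=\sigma_{ap}(T)$, the
commutant of $T$ lifts, and $S$ acts on a Hilbert space whenever $T$
does. In particular, every subdecomposable operator has a
super-decomposable extension with the smallest possible spectrum.
For an arbitrary operator $T$, we construct an extension with spectrum
$\sigma_{ap}(T)$ which admits reducing decompositions throughout the
largest open set on which $T$ has $(\beta)$; no extension admits them on
a larger open set. This contains both the spectrum reducing theorem of
Read and the extension theorem of Albrecht and Eschmeier. We also obtain
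the dual characterization of property $(\delta)$, and show that sums and
products of doubly commuting decomposable Hilbert space operators are
decomposable.
\end{abstract}

\section{Introduction and preliminaries}

Throughout, $X$ is a nonzero complex Banach space and $\B(X)$ is the
algebra of its bounded operators. The symbols $\Ker(T)$, $\Ran(T)$,
$r(T)$ and $\{T\}'$ stand for the kernel, range, spectral radius and
commutant of $T\in\B(X)$, and $\sigma_{ap}(T)$, $\sigma_{su}(T)$ for its
approximate point and surjectivity spectra. We write $\Red(T)$ for the
set of pairs of complementary closed $T$-invariant subspaces.
Projections are bounded idempotents, and need not be orthogonal on a
Hilbert space. An operator on the zero space has empty spectrum.
An \emph{extension} of $T$ is an operator $S$ on a Banach space
containing $X$ as a closed subspace, with $S|_X=T$. Every extension
satisfies $\sigma(S)\supseteq\sigma_{ap}(T)$.

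A basic problem of spectral theory is to find a pair in $\Red(T)$ which
splits off a given piece of the spectrum. In the generalized Kato
decomposition of Mbekhta~\cite{Mbekhta1990}, this piece is the point
$0$. Aznay, Chabbabi and Zariouh~\cite{ACZ2026} recovered that
decomposition on Hilbert spaces from a triangular form, and proved that
the operators admitting it form a regularity. They showed that the
latter result fails on Banach spaces. Moreover, even on Hilbert spaces,
an isolated point of a one-sided spectrum need not give rise to a
decomposition; see \cite[Remark~4.2]{ACZ2026} and
\cite[Example~3.4]{AC2026}.

For the approximate point spectrum, this obstruction disappears when the
space is enlarged. Answering a question of Bollob\'as,
Read~\cite{Read1987,Read1988} proved that every operator $T$ has an
extension with spectrum $\sigma_{ap}(T)$; see also M\"uller
\cite{Muller1988} and, for related work,
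\cite{BadeaMuller2004,BattyGeyer2017}. An isolated point of
$\sigma_{ap}(T)$ is then split off by a Riesz projection of the
extension. We determine what can be achieved at points which are not
isolated. Say that an operator $S$ \emph{splits on} an open set
$G\subseteq\C$ if, for every compact $F\subseteq G$ and every open
$U\supseteq F$, there is $(M,N)\in\Red(S)$ such that
\[
 \sigma(S|_M)\subseteq U,\qquad \sigma(S|_N)\cap F=\emptyset.
\]

Let $\Hol(U,X)$ be the space of holomorphic $X$-valued functions on an
open set $U$. Following Bishop~\cite{Bishop1959}, $T$ has
\emph{property $(\beta)$ on} $G$ if, for every open $U\subseteq G$ and
every sequence $(f_n)$ in $\Hol(U,X)$,
\[
 (z-T)f_n(z)\to0
 \quad\Longrightarrow\quad
 f_n(z)\to0,
\]
both limits being locally uniform on $U$. This condition is local, so
there is a largest such $G$. Its complement $\sigma_\beta(T)$ is a
compact subset of $\sigma_{ap}(T)$, and
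$\sigma_\beta(T)\subseteq\sigma_\beta(S)$ for every extension $S$.
Property $(\beta)$ means that $\sigma_\beta(T)=\emptyset$. It holds, for
example, for isometries, for operators with totally disconnected
spectrum, and for hyponormal operators; see \cite{LN2000,Putinar1984}.

An operator $S\in\B(Y)$ is \emph{decomposable} in the sense of
Foia\c s~\cite{Foias1963} if, for every open cover $\{U,V\}$ of $\C$,
the space $Y$ is the sum of two closed invariant subspaces on which $S$
has spectrum in $U$ and in $V$, respectively. The sum need not be direct.
If the subspaces can be taken to be $\overline{\Ran(R)}$ and
$\overline{\Ran(I-R)}$ with $R\in\{S\}'$, then $S$ is
\emph{super-decomposable}~\cite{LN1986}. This is a strictly stronger
condition, also on Hilbert spaces
\cite{Albrecht1978,Eschmeier1988}. Albrecht and
Eschmeier~\cite{AE1997} proved that, up to similarity, the restrictions
of decomposable operators are the operators with $(\beta)$, and their
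quotients are the operators with the decomposition property $(\delta)$.
They also obtained local versions of these results. We refer to
\cite{LN2000} for property $(\delta)$ and for general background.

We call an operator \emph{diagonalizable} if it is annihilated by a
polynomial with simple roots. Such an operator is a finite linear
combination of its spectral projections, which are polynomials in it.
We call $S$ \emph{approximately scalar} if it is the norm limit of a
sequence of pairwise commuting diagonalizable operators. Equivalently,
$S$ belongs to the norm closed linear span $[\Pj]$ of a Boolean algebra
$\Pj$ of commuting projections. No bound on the norms of these
projections is required.

Our main result, Theorem~\ref{thm:main}, provides for every $T$ a single
extension which has spectrum $\sigma_{ap}(T)$, splits on
$\C\setminus\sigma_\beta(T)$, and is approximately scalar on the pieces
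that are split off. Neither of these two sets can be improved. As a
special case,
\begin{equation}\label{eq:intro}
 T\text{ has }(\beta)
 \quad\Longleftrightarrow\quad
 T\text{ has an approximately scalar extension},
\end{equation}
and the extension can be chosen with spectrum $\sigma_{ap}(T)$.
On Hilbert spaces, requiring $\Pj$ to be bounded would give exactly the
operators similar to subnormal ones. Thus $(\beta)$ is what remains of
subnormality when the bound on the spectral projections is dropped.
We are not aware of an earlier proof even of the weaker statement that
every operator with $(\beta)$ has a super-decomposable extension.

The proof of Theorem~\ref{thm:main} uses neither the theorem of Read nor
that of Albrecht and Eschmeier. It starts from the quotients
$\Hol(U,X)/(z-T)\Hol(U,X)$, which form the sheaf model of
Putinar~\cite{Putinar1983} and also underlie \cite{AE1997}.
Section~2 establishes an inequality for these quotients along a tree of
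shrinking open sets. Section~3 shows how to replace approximation in
spectral radius by approximation in norm. The extension is constructed
in Section~4, and Section~5 treats property $(\delta)$, Banach algebras
and doubly commuting operators.

\section{Local seminorms and subdivision}

In this section $T\in\B(X)$ is fixed, and
\[
 K=\sigma_{ap}(T),\qquad \Sigma=\sigma_\beta(T).
\]
Recall that $K\ne\emptyset$. For a nonempty compact set $C$ and $r>0$,
put $\Delta(C,r)=\{z:\dist(z,C)<r\}$, and write $\Delta(\lambda,r)$ when
$C=\{\lambda\}$. If $g$ is an $X$-valued function holomorphic on an open
set containing the open set $W$, let
\[
 q_W(g)=\inf\Bigl\{\sup_{z\in W}\|g(z)-(z-T)f(z)\|:
 f\in\Hol(W,X)\Bigr\}.
\]
This quantity is subadditive and homogeneous in $g$, and increases
with $W$.

For a bounded open set $U$, let $A^2(U,X)$ be the space of those
$g\in\Hol(U,X)$ for which $\|g\|_{L^2(U)}^2=\int_U\|g\|^2\,dA$ is
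finite. On this space define the seminorm
\[
 p_U(g)=\inf\bigl\{\|g-(z-T)f\|_{L^2(U)}:f\in A^2(U,X)\bigr\}.
\]
If $X$ is a Hilbert space, $p_U$ satisfies the parallelogram law. By the
mean value inequality, whenever $\overline W\subseteq U$ there is a
constant $c$ such that
\begin{equation}\label{eq:mean}
 q_W(g)\leq c\,p_U(g)\qquad(g\in A^2(U,X)).
\end{equation}

The first lemma is the usual solution of a Cousin problem. It is the
only step of the construction which uses property $(\beta)$.

\begin{lemma}\label{lem:gluing}
Let $W_1,\dots,W_m$ be open subsets of an open set $U$, of which at most
one meets $\Sigma$. Let $V$ be a bounded open set with
$\overline V\subseteq W_1\cup\dots\cup W_m$. If $g_n\in\Hol(U,X)$ and
$q_{W_i}(g_n)\to0$ for each $i$, then $q_V(g_n)\to0$.
\end{lemma}

\begin{proof}
Choose $f_{i,n}\in\Hol(W_i,X)$ such that
$h_{i,n}=g_n-(z-T)f_{i,n}$ tends to zero uniformly on $W_i$. For
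$i\ne j$, the set $W_i\cap W_j$ is disjoint from $\Sigma$, and on it
\[
 (z-T)(f_{i,n}-f_{j,n})=h_{j,n}-h_{i,n}.
\]
Hence $f_{i,n}-f_{j,n}\to0$ locally uniformly on $W_i\cap W_j$.

Take $\chi_i\in C_c^\infty(W_i)$ with $\sum_i\chi_i=1$ on an open
neighbourhood $V'$ of $\overline V$, and put
$u_n=\sum_i\chi_if_{i,n}$. Then
\[
 g_n-(z-T)u_n=\sum_i\chi_ih_{i,n}\longrightarrow0
\]
uniformly on $V'$. On $V'\cap W_j$ we have
\[
 \bar\partial u_n=\sum_i(\bar\partial\chi_i)(f_{i,n}-f_{j,n}),
\]
so $\bar\partial u_n\to0$ locally uniformly on $V'$. Choose
$\chi\in C_c^\infty(V')$ equal to $1$ on $V$. The Cauchy transforms
\[
 v_n(z)=\frac1\pi\int
 \frac{\chi(\zeta)\,\bar\partial u_n(\zeta)}{z-\zeta}\,dA(\zeta)
\]
tend to zero uniformly and satisfy
$\bar\partial v_n=\chi\,\bar\partial u_n$. Consequently $u_n-v_n$ is
holomorphic on $V$, and $g_n-(z-T)(u_n-v_n)\to0$ uniformly on $V$.
\end{proof}

Outside $K$, smallness of the local seminorms propagates.

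\begin{lemma}\label{lem:propagation}
Let $(g_n)$ be a locally uniformly bounded sequence in $\Hol(U,X)$.
Denote by $\Omega$ the union of all open sets $W\subseteq U$ such that
$q_W(g_n)\to0$. Then
\[
 (U\setminus K)\cap\overline\Omega\subseteq\Omega.
\]
\end{lemma}

\begin{proof}
Let $\lambda\in(U\setminus K)\cap\overline\Omega$. Choose $s>0$ such that
$\overline{\Delta(\lambda,2s)}\subseteq U$ and
\[
 \|(\mu-T)x\|\geq s\|x\|
 \qquad(x\in X,\ |\mu-\lambda|<s).
\]
Let $c$ be a common bound for the $g_n$ on $\Delta(\lambda,2s)$, and fix
$\mu\in\Omega$ with $|\mu-\lambda|<s/2$. There are functions $f_n$,
holomorphic on a fixed neighbourhood of $\mu$, such that
$g_n-(z-T)f_n\to0$ uniformly on that neighbourhood.

Let $a_{n,k}$ and $b_{n,k}$ be the Taylor coefficients of $g_n$ and
$f_n$ at $\mu$, and put $b_{n,-1}=0$. Cauchy's estimates give
$\|a_{n,k}\|\leq cs^{-k}$ and, for each fixed $k$,
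\[
 d_{n,k}:=a_{n,k}-(\mu-T)b_{n,k}-b_{n,k-1}\longrightarrow0
 \qquad(n\to\infty).
\]
Since $s\|b_{n,k}\|\leq\|a_{n,k}\|+\|b_{n,k-1}\|+\|d_{n,k}\|$, induction
on $k$ yields
\[
 \limsup_{n\to\infty}\|b_{n,k}\|\leq(k+1)c\,s^{-k-1}.
\]
For every $m\geq0$ and $|z-\mu|<s$,
\begin{multline*}
 g_n(z)-(z-T)\sum_{k\leq m}(z-\mu)^kb_{n,k}\\
 =\sum_{k\leq m}(z-\mu)^kd_{n,k}-(z-\mu)^{m+1}b_{n,m}
  +\sum_{k>m}(z-\mu)^ka_{n,k}.
\end{multline*}
Therefore
\[
 \limsup_{n\to\infty}q_{\Delta(\mu,s/2)}(g_n)
 \leq(m+1)c\,2^{-m-1}+c\,2^{-m}.
\]
Letting $m\to\infty$, we obtain
$\lambda\in\Delta(\mu,s/2)\subseteq\Omega$.
\end{proof}

A \emph{cell} is a pair $\alpha=(C_\alpha,r_\alpha)$, with $r_\alpha>0$,
of one of the following two kinds. For a \emph{regular} cell,
$C_\alpha=\{\lambda_\alpha\}$, where $\lambda_\alpha\in K$ and
$\Delta(\lambda_\alpha,4r_\alpha)\cap\Sigma=\emptyset$. For a
\emph{singular} cell, $C_\alpha=\Sigma\ne\emptyset$. With each cell we
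associate the open sets
\[
 V_\alpha=\Delta(C_\alpha,r_\alpha),\qquad
 W_\alpha=\Delta(C_\alpha,2r_\alpha),\qquad
 U_\alpha=\Delta(C_\alpha,4r_\alpha).
\]
Every connected component of any of these sets contains a point of
$C_\alpha\subseteq K$.

\begin{lemma}\label{lem:children}
For every cell $\alpha$ there is a finite set $\ch(\alpha)$ of cells,
called its children, such that:
\begin{enumerate}
\item[(i)] $r_\gamma\leq r_\alpha/2$ and $U_\gamma\subseteq U_\alpha$
for $\gamma\in\ch(\alpha)$;
\item[(ii)] the sets $V_\gamma$, $\gamma\in\ch(\alpha)$, cover
$K\cap W_\alpha$;
\item[(iii)] at most one child is singular, and none is singular if
$\alpha$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=K\cap\overline{W_\alpha}$. If $\alpha$ is regular, cover $F$ by
finitely many discs of radius $r_\alpha/2$ centred in $F$. The concentric
discs of radius $2r_\alpha$ lie in $U_\alpha$, so the corresponding
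pairs are regular cells.

If $\alpha$ is singular, take the singular child $(\Sigma,r_\alpha/2)$,
and cover the compact set $F\setminus\Delta(\Sigma,r_\alpha/2)$ by
finitely many discs of radius $r_\alpha/8$ centred in that set. The
concentric open discs of radius $r_\alpha/2$ lie in
$U_\alpha\setminus\Sigma$, so these pairs are again regular cells.
\end{proof}

We fix such a set of children for each cell. The sets $V_\gamma$ need
not cover $V_\alpha$, since they only have to cover a part of $K$. The
first term on the right of the following inequality compensates for
this.

\begin{proposition}\label{prop:key}
For every cell $\alpha$ and every $\eta>0$ there is a constant $c$ such
that
\[
 q_{V_\alpha}(g)\leq\eta\,p_{U_\alpha}(g)
 +c\max_{\gamma\in\ch(\alpha)}q_{V_\gamma}(g)
 \qquad(g\in A^2(U_\alpha,X)).
\]
\end{proposition}

\begin{proof}
Otherwise there are $g_n\in A^2(U_\alpha,X)$ such that
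\[
 q_{V_\alpha}(g_n)=1,\qquad
 p_{U_\alpha}(g_n)<1/\eta,\qquad
 q_{V_\gamma}(g_n)\to0\quad(\gamma\in\ch(\alpha)).
\]
Subtracting an element of $(z-T)A^2(U_\alpha,X)$ changes none of these
seminorms. We may thus assume that $\|g_n\|_{L^2(U_\alpha)}<1/\eta$, so
that $(g_n)$ is locally uniformly bounded.

Let $\Omega\subseteq U_\alpha$ be the open set of
Lemma~\ref{lem:propagation}. It contains each $V_\gamma$, and hence
$K\cap W_\alpha$. By that lemma, $\Omega\cap W_\alpha$ is relatively
closed in $W_\alpha$. As every component of $W_\alpha$ meets $K$, it
follows that $W_\alpha\subseteq\Omega$.

The compact set $\overline{V_\alpha}\setminus\bigcup_\gamma V_\gamma$ is
contained in $W_\alpha\setminus K$. It is therefore covered by finitely
many open sets $W\subseteq U_\alpha\setminus K$ with $q_W(g_n)\to0$.
Together with the sets $V_\gamma$, they cover $\overline{V_\alpha}$, and
at most one member of this cover meets $\Sigma$.
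Lemma~\ref{lem:gluing} gives $q_{V_\alpha}(g_n)\to0$, a contradiction.
\end{proof}

Choose a cell $\alpha_0$ whose radius $r_0$ is so large that
$V_{\alpha_0}$ contains the closed disc $\{|z|\leq\|T\|+1\}$. It is
singular if $\Sigma\ne\emptyset$ and regular otherwise. Put
$\Gamma_0=\{\alpha_0\}$, and let $\Gamma_{j+1}$ be the disjoint union of
the sets $\ch(\alpha)$, $\alpha\in\Gamma_j$. This defines a tree with
finite levels, and
\begin{equation}\label{eq:radii}
 r_\alpha\leq2^{-j}r_0\qquad(\alpha\in\Gamma_j).
\end{equation}
We identify $x\in X$ with a constant function. For
$f\in\Hol(V_{\alpha_0},X)$,
\[
 x=\frac1{2\pi i}\int_{|z|=\|T\|+1}
 (z-T)^{-1}\bigl(x-(z-T)f(z)\bigr)\,dz,
\]
and consequently
\begin{equation}\label{eq:root}
 \|x\|\leq(\|T\|+1)\,q_{V_{\alpha_0}}(x)\qquad(x\in X).
\end{equation}

\section{Approximately scalar operators}

\begin{lemma}\label{lem:split}
Let $Y$ be a complex Banach space and $S\in\B(Y)$.
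\begin{enumerate}
\item[(i)] If $S$ splits on an open set $G$, then $S$ has $(\beta)$
on $G$.
\item[(ii)] If $S$ is approximately scalar, then $S$ splits on $\C$
and is super-decomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $(z-S)f_n\to0$ locally uniformly on an open set
$U\subseteq G$, and let
$\overline{\Delta(\mu,2\varepsilon)}\subseteq U$. Choose
$(M,N)\in\Red(S)$ with $\sigma(S|_M)\subseteq\Delta(\mu,\varepsilon)$
and $\mu\notin\sigma(S|_N)$. The $M$-components of $f_n$ tend to zero
uniformly on the circle $|z-\mu|=2\varepsilon$, and hence inside it.
The $N$-components tend to zero uniformly near $\mu$, where the
resolvent of $S|_N$ is bounded.

(ii) Let $F\subseteq U$, with $F$ nonempty and compact and $U$ open.
Choose $\varepsilon>0$ with $\Delta(F,2\varepsilon)\subseteq U$, and a
diagonalizable operator $D=\sum_i\lambda_iP_i$ commuting with $S$ such
that $\|S-D\|<\varepsilon$. Here the $P_i$ are the spectral projections
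of $D$. They commute with $S$, and
$\sigma(S|_{\Ran(P_i)})\subseteq\Delta(\lambda_i,\varepsilon)$. Let $P$
be the sum of those $P_i$ for which
$\dist(\lambda_i,F)<\varepsilon$. Then $(\Ran(P),\Ker(P))$ is the
required pair. For an open cover $\{U,V\}$ of $\C$, apply the splitting
property to $F=\sigma(S)\setminus V$. It gives a projection
$P\in\{S\}'$ with $\sigma(S|_{\Ran(P)})\subseteq U$ and
$\sigma(S|_{\Ker(P)})\subseteq V$.
\end{proof}

We next show that an operator of small spectral radius is close in norm
to a commuting diagonalizable operator on a larger space. We adjoin a
root of a monic polynomial, as Arens and Hoffman~\cite{AH1956} did for
normed algebras, and control the norm by Lagrange interpolation. The
fact that a Banach algebra spanned by idempotents can contain nonzero
quasinilpotent elements goes back to Feldman~\cite{Feldman1951}.

\begin{lemma}\label{lem:lagrange}
Let $Q\in\B(Y)$, $\rho>r(Q)$ and $\delta>0$. There exist a Banach space
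$Y'$, operators $J:Y\to Y'$ and $L:Y'\to Y$, a contractive unital
homomorphism $\Psi:\{Q\}'\to\B(Y')$, and a diagonalizable operator
$D\in\B(Y')$ such that
\[
 LJ=I,\qquad\|J\|\leq1,\qquad\|L\|\leq1+\delta,\qquad
 \|\Psi(Q)-D\|\leq4\rho,
\]
and, for every $R\in\{Q\}'$,
\[
 \Psi(R)J=JR,\qquad L\Psi(R)=RL,\qquad \Psi(R)D=D\Psi(R).
\]
If $Y$ is a Hilbert space, so is $Y'$.
\end{lemma}

\begin{proof}
Let $Z$ be the Banach space of formal power series
$y(w)=\sum_{k\geq0}w^ky_k$, with $y_k\in Y$ and
\[
 \|y\|^2=\sum_{k\geq0}(4\rho)^{2k}\|y_k\|^2<\infty.
\]
Multiplication by $w$ is an operator $W$ of norm at most $4\rho$ on $Z$.
Each $R\in\{Q\}'$ acts on the coefficients, with the same norm, and
commutes with $W$. For an integer $n\geq1$ to be chosen below, let $Z_0$
be the closure of the range of $(Q+W)^n-\rho^nI$, and put $Y'=Z/Z_0$.
Let $\Psi(R)$ and $D$ be the operators induced by $R$ and $Q+W$, and let
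$J$ send a vector to the class of the corresponding constant series.
Then $D^n=\rho^nI$, so $D$ is diagonalizable, and
$\|\Psi(Q)-D\|\leq4\rho$. It remains to construct $L$.

Let $\zeta$ run through the $n$ roots of $\zeta^n=\rho^n$. The Lagrange
polynomials for these nodes are
\[
 \ell_\zeta(u)=\frac1n\sum_{m=0}^{n-1}(u/\zeta)^m,
\]
and $|\ell_\zeta(u)|\leq1$ for $|u|\leq\rho$. Put
\[
 e_k(u)=\sum_\zeta\ell_\zeta(u)(\zeta-u)^k\qquad(k\geq0).
\]
For $k<n$, the polynomial $v\mapsto(v-u)^k$ coincides with its
interpolant. Evaluating at $v=u$ shows that $e_0=1$ and $e_k=0$ for
$1\leq k<n$. For every $k$, we have $|e_k(u)|\leq n(2\rho)^k$ on
$|u|=\rho$. The Riesz functional calculus therefore gives
\[
 \|e_k(Q)\|\leq cn(2\rho)^k,\qquad
 c=\rho\max_{|u|=\rho}\|(u-Q)^{-1}\|,
\]
where $c$ does not depend on $n$. By the Cauchy--Schwarz inequality,
$L_0y=\sum_ke_k(Q)y_k$ defines an operator $L_0:Z\to Y$ with
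\[
 \|L_0\|^2\leq1+c^2n^2\sum_{k\geq n}4^{-k}.
\]
Choose $n$ so large that $\|L_0\|\leq1+\delta$.

If $y$ is a polynomial, then
\[
 L_0y=\sum_\zeta\ell_\zeta(Q)\,y(\zeta-Q),
 \qquad\text{where }y(\zeta-Q)=\sum_k(\zeta-Q)^ky_k.
\]
Replacing $y$ by $(Q+W)y$ multiplies $y(\zeta-Q)$ by $\zeta$. Hence
$L_0((Q+W)^n-\rho^nI)y=0$, and by density $L_0$ vanishes on $Z_0$. The
induced operator $L:Y'\to Y$ satisfies $LJ=I$, and $L\Psi(R)=RL$
because $R$ commutes with each $e_k(Q)$.
\end{proof}

\begin{proposition}\label{prop:norm}
Let $(Q_k)_{k\geq1}$ be pairwise commuting operators on a Banach space
$Y_0$ with $r(Q_k)\to0$, and let $\A$ be their common commutant. There
exist a Banach space $Y$, bounded operators $J:Y_0\to Y$ and
$L:Y\to Y_0$ with $LJ=I$, a contractive unital homomorphism
$\Psi:\A\to\B(Y)$, and pairwise commuting diagonalizable operators
$D_k\in\B(Y)$ such that
\[
 \|\Psi(Q_k)-D_k\|\longrightarrow0
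\]
and, for all $R\in\A$ and $k\geq1$,
\[
 \Psi(R)J=JR,\qquad L\Psi(R)=RL,\qquad\Psi(R)D_k=D_k\Psi(R).
\]
If $Y_0$ is a Hilbert space, so is $Y$.
\end{proposition}

\begin{proof}
Put $\rho_k=r(Q_k)+1/k$ and $Q_m^{(0)}=Q_m$. Suppose that commuting
operators $Q_m^{(k-1)}$, $m\geq1$, have been defined on $Y_{k-1}$, with
$r(Q_m^{(k-1)})\leq r(Q_m)$. Let $\A_{k-1}$ be their common commutant,
which contains each of them. Apply Lemma~\ref{lem:lagrange} to
$Q_k^{(k-1)}$, with $\rho=\rho_k$ and $\delta=2^{-k}$, and denote the
resulting objects by $Y_k,J_k,L_k,\Psi_k,D^{(k)}$. Put
$Q_m^{(k)}=\Psi_k(Q_m^{(k-1)})$. These operators commute, and their
spectral radii have not increased. Moreover,
$\Psi_k(\A_{k-1})\subseteq\A_k$, and $D^{(k)}$ is an element of $\A_k$
commuting with $\Psi_k(\A_{k-1})$.

Regard $Y_{k-1}$ as a linear subspace of $Y_k$ by means of $J_k$. On
$\bigcup_kY_k$ define
\[
 \|y\|=\lim_{m\to\infty}\|y\|_{Y_m};
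\]
the limit exists because the $J_k$ are contractions. Let $Y$ be the
Hausdorff completion and $J:Y_0\to Y$ the canonical map. The
parallelogram law passes to the limit. Since $L_kJ_k=I$, the operators
$L_1\cdots L_k$ are compatible, and their norms are at most
$\prod_k(1+2^{-k})$. They define a bounded operator $L$ with $LJ=I$.

Applying $\Psi_{k+1},\Psi_{k+2},\dots$ successively extends each element
of $\A_k$ to $Y$. This gives contractive unital homomorphisms
$\Theta_k:\A_k\to\B(Y)$ with $\Theta_k\Psi_k=\Theta_{k-1}$ on
$\A_{k-1}$. Set $\Psi=\Theta_0$ and $D_k=\Theta_k(D^{(k)})$. Then $D_k$
is diagonalizable and $\|\Psi(Q_k)-D_k\|\leq4\rho_k$. It commutes with
$\Theta_{k-1}(\A_{k-1})$, which contains $\Psi(\A)$ and
$D_1,\dots,D_{k-1}$. The identities involving $J$ and $L$ hold at every
finite stage, and hence on $Y$.
\end{proof}

\section{The extension theorem}

We return to the operator $T$ and the tree $(\Gamma_j)$ of Section~2.
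Let
\[
 \mathcal H_k=\bigoplus_{\alpha\in\Gamma_k}H^\infty(U_\alpha),
\]
with the supremum norm. Restricting the component at each cell to its
children gives a unital homomorphism $\mathcal H_k\to\mathcal H_{k+1}$.

\begin{proposition}\label{prop:model}
There exist a Banach space $Y_0$, a bounded-below operator
$J_0:X\to Y_0$, a contractive unital homomorphism
$\Phi_0:\{T\}'\to\B(Y_0)$, and unital homomorphisms
$\varphi\mapsto M_\varphi$ from the algebras $\mathcal H_k$ into
$\B(Y_0)$, compatible with the restriction maps, such that
\[
 \Phi_0(R)J_0=J_0R,\qquad
 \Phi_0(R)M_\varphi=M_\varphi\Phi_0(R),\qquad
 M_z=\Phi_0(T),\qquad r(M_\varphi)\leq\|\varphi\|_\infty
\]
for all $R\in\{T\}'$ and $\varphi\in\mathcal H_k$. If $X$ is a Hilbert
space, so is $Y_0$.
\end{proposition}

\begin{proof}
Put
\[
 \E_j=\bigoplus_{\alpha\in\Gamma_j}A^2(U_\alpha,X).
\]
Restriction to the children maps $\E_j$ into $\E_{j+1}$. This map is
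injective by the identity theorem, because each component of $U_\alpha$
contains a point of $C_\alpha$ and so meets $U_\gamma$ for some child
$\gamma$. We may therefore write
\[
 X\subseteq\E_0\subseteq\E_1\subseteq\cdots,\qquad
 \E=\bigcup_{j\geq0}\E_j.
\]
For $g=(g_\alpha)\in\E_j$, set
\[
 p_j(g)=\Bigl(\sum_{\alpha\in\Gamma_j}
 p_{U_\alpha}(g_\alpha)^2\Bigr)^{1/2},
 \qquad
 q_j(g)=\max_{\alpha\in\Gamma_j}q_{V_\alpha}(g_\alpha).
\]
Let $b_j=(\#\Gamma_j)^{1/2}$, and let $\kappa^2$ be the area of
$U_{\alpha_0}$. Since the sets $U_\alpha$ decrease along the tree,
\begin{equation}\label{eq:nested}
 p_j(g)\leq b_jp_i(g)\quad(g\in\E_i,\ i\leq j),
 \qquad p_0(x)\leq\kappa\|x\|\quad(x\in X).
\end{equation}
By \eqref{eq:mean}, there are $a_j>0$ with $q_j\leq a_jp_j$ on $\E_j$.

We choose constants $c_j,\eta_j>0$ recursively, starting with
$c_0=\|T\|+1$. Given $c_j$, take $\eta_j$ such that
\begin{equation}\label{eq:eta}
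 c_j\eta_jb_j(1+\kappa)\leq2^{-j-2}.
\end{equation}
Proposition~\ref{prop:key}, applied to the finitely many cells of
$\Gamma_j$, then provides $c_{j+1}$ such that
\begin{equation}\label{eq:step}
 c_jq_j(g)\leq c_j\eta_jp_j(g)+c_{j+1}q_{j+1}(g)
 \qquad(g\in\E_j).
\end{equation}
Put $t_j=2^{j+1}(1+2c_ja_j)$. For $k\geq0$, define a seminorm on $\E$ by
\[
 \|g\|_{(k)}=\inf\Bigl\{
 \Bigl(\sum_{j\geq k}t_j^2\,p_j(g_j)^2\Bigr)^{1/2}:
 g=\sum_{j\geq k}g_j,\ g_j\in\E_j\Bigr\},
\]
where only finite sums are allowed. Let $Y_0$ be the Hausdorff
completion of $(\E,\|\cdot\|_{(0)})$, and let $J_0:X\to Y_0$ be the
canonical map. If $X$ is a Hilbert space, then $\|\cdot\|_{(0)}$ is a
quotient of a seminorm satisfying the parallelogram law. Hence $Y_0$ is
a Hilbert space.

We first prove that
\begin{equation}\label{eq:embedding}
 \|x\|\leq\|x\|_{(0)}\leq t_0\kappa\|x\|\qquad(x\in X).
\end{equation}
The upper bound follows from \eqref{eq:nested}. For the lower bound,
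let $x=g_0+\dots+g_m$ with $g_j\in\E_j$, and put
\[
 s=\sum_{j=0}^mp_j(g_j),\qquad
 d_j=x-(g_0+\dots+g_j)\in\E_j.
\]
Then $d_m=0$, and $d_j=d_{j+1}+g_{j+1}$ for $j<m$. By
\eqref{eq:nested} and \eqref{eq:eta},
\[
 c_j\eta_jp_j(d_j)\leq c_j\eta_jb_j(\kappa\|x\|+s)
 \leq2^{-j-2}(\|x\|+s).
\]
Thus \eqref{eq:step} gives, for $j<m$,
\[
 c_jq_j(d_j)\leq2^{-j-2}(\|x\|+s)+c_{j+1}q_{j+1}(d_{j+1})
 +c_{j+1}a_{j+1}p_{j+1}(g_{j+1}),
\]
while \eqref{eq:root} gives
$\|x\|\leq c_0q_0(d_0)+c_0a_0p_0(g_0)$. Adding these inequalities, we
obtain
\[
 \|x\|\leq\tfrac12(\|x\|+s)+\sum_{j=0}^mc_ja_jp_j(g_j).
\]
Consequently,
\[
 \|x\|\leq\sum_{j=0}^m2^{-j-1}t_jp_j(g_j)
 \leq\Bigl(\sum_{j=0}^mt_j^2p_j(g_j)^2\Bigr)^{1/2},
\]
which proves \eqref{eq:embedding}.

Next, all the seminorms $\|\cdot\|_{(k)}$ are equivalent. Indeed, in a
decomposition $g=\sum_{j\geq0}g_j$, the terms with $j\leq k$ may be
collected into one element $g'\in\E_k$. Since $\sum_jt_j^{-2}\leq1$,
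\[
 t_kp_k(g')\leq t_kb_k\sum_{j\leq k}p_j(g_j)
 \leq t_kb_k\Bigl(\sum_{j\leq k}t_j^2p_j(g_j)^2\Bigr)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:equivalent}
 \|g\|_{(0)}\leq\|g\|_{(k)}\leq t_kb_k\|g\|_{(0)}
 \qquad(g\in\E).
\end{equation}

An operator $R\in\{T\}'$ acts pointwise on $\E$ and commutes with
$z-T$. Hence $p_j(Rg)\leq\|R\|p_j(g)$ on every $\E_j$, and $R$ induces
an operator $\Phi_0(R)$ on $Y_0$ of norm at most $\|R\|$. Clearly
$\Phi_0$ is a unital homomorphism and $\Phi_0(R)J_0=J_0R$.

Finally, $\varphi\in\mathcal H_k$ acts by multiplication on $\E_j$ for
all $j\geq k$, and so on $\E$. For these $j$ we have
$p_j(\varphi g)\leq\|\varphi\|_\infty p_j(g)$, whence
\[
 \|\varphi g\|_{(k)}\leq\|\varphi\|_\infty\|g\|_{(k)}.
\]
By \eqref{eq:equivalent}, multiplication by $\varphi$ induces a bounded
operator $M_\varphi$ on $Y_0$, and
$r(M_\varphi)\leq\|\varphi\|_\infty$. The algebraic properties of
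$\varphi\mapsto M_\varphi$ hold on $\E$, and hence on $Y_0$. Since
$p_j((z-T)g)=0$ for $g\in\E_j$, we have $M_z=\Phi_0(T)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a nonzero complex Banach space and $T\in\B(X)$. There exist
a Banach space $Y$, a bounded-below operator $J:X\to Y$, a contractive
unital homomorphism $\Phi:\{T\}'\to\B(Y)$ satisfying $\Phi(R)J=JR$, and
a Boolean algebra $\Pj$ of projections commuting with the range of
$\Phi$, such that $S=\Phi(T)$ has the following properties.
\begin{enumerate}
\item[(i)] $\sigma(S)=\sigma_{ap}(T)$.
\item[(ii)] For every compact set $F$ disjoint from $\sigma_\beta(T)$
and every open set $U\supseteq F$, there is $P\in\Pj$ such that
\[
 \sigma(S|_{\Ran(P)})\subseteq U,\qquad
 \sigma(S|_{\Ker(P)})\cap F=\emptyset,\qquad SP\in[\Pj].
\]
\end{enumerate}
If $X$ is a Hilbert space, $Y$ can be taken to be a Hilbert space.

Moreover, $Y$ has an equivalent norm for which both $J$ and $\Phi$ are
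isometric. In the Hilbert space case, for every $\varepsilon>0$ it has
an equivalent Hilbert norm for which $J$ is isometric and
$\|\Phi\|\leq1+\varepsilon$.
\end{theorem}

\begin{proof}
Take the objects of Proposition~\ref{prop:model}, and put
$S_0=\Phi_0(T)$. For $\alpha\in\Gamma_k$, let $1_\alpha\in\mathcal H_k$
have component $1$ at $\alpha$ and $0$ at the other cells. The
projections $E_\alpha=M_{1_\alpha}$ commute and satisfy
\[
 \sum_{\alpha\in\Gamma_k}E_\alpha=I,\qquad
 E_\alpha=\sum_{\gamma\in\ch(\alpha)}E_\gamma.
\]
Those of the same level annihilate each other. Define
\[
 Q_k=\sum_{\alpha\in\Gamma_k,\ \alpha\text{ regular}}
 (S_0-\lambda_\alpha I)E_\alpha\qquad(k\geq1).
\]
By \eqref{eq:radii}, $Q_k=M_\varphi$ for some $\varphi\in\mathcal H_k$
with $\|\varphi\|_\infty\leq4\cdot2^{-k}r_0$. Thus the $Q_k$ commute and
$r(Q_k)\to0$. Their common commutant contains the range of $\Phi_0$ and
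every $M_\varphi$.

Apply Proposition~\ref{prop:norm}. It gives $Y$, $\Psi$, $(D_k)$ and a
left invertible operator $J_1:Y_0\to Y$. Set
\[
 J=J_1J_0,\qquad\Phi=\Psi\Phi_0,\qquad P_\alpha=\Psi(E_\alpha).
\]
The $P_\alpha$ and the spectral projections of the $D_k$ commute with
each other and with the range of $\Phi$. Let $\Pj$ be the Boolean
algebra they generate.

If $\alpha\in\Gamma_k$ and $\mu\notin\overline{U_\alpha}$, then
$\varphi=(\mu-z)^{-1}1_\alpha$ belongs to $\mathcal H_k$. The operator
$\Psi(M_\varphi)$ commutes with $S$ and $P_\alpha$, and
$(\mu-S)\Psi(M_\varphi)=P_\alpha$. Hence
\begin{equation}\label{eq:pieces}
 \sigma(S|_{\Ran(P_\alpha)})\subseteq\overline{U_\alpha}.
\end{equation}
Since $C_\alpha\subseteq K$, every point of $\sigma(S)$ is within
distance $4\cdot2^{-k}r_0$ of $K$, for every $k$. Thus
$\sigma(S)\subseteq K$. The reverse inclusion follows from $SJ=JT$, as
$J$ is bounded below. This proves (i).

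Let $F$ and $U$ be as in (ii). Choose $k\geq1$ such that
\[
 8\cdot2^{-k}r_0<\dist\bigl(F,\Sigma\cup(\C\setminus U)\bigr),
\]
the distance being infinite if either set is empty. If
$\alpha\in\Gamma_k$ and $\overline{U_\alpha}$ meets $F$, then $\alpha$
is regular and $\overline{U_\alpha}\subseteq U$. Let $P$ be the sum of
the corresponding projections $P_\alpha$. The two spectral assertions
in (ii) follow from \eqref{eq:pieces}. For every $m\geq k$, there is a
set $\Lambda_m\subseteq\Gamma_m$ of regular cells with
$P=\sum_{\gamma\in\Lambda_m}P_\gamma$, because the descendants of a
regular cell are regular. Therefore
\[
 SP=\sum_{\gamma\in\Lambda_m}\lambda_\gamma P_\gamma+D_mP
 +\bigl(\Psi(Q_m)-D_m\bigr)P.
\]
The first two terms belong to the linear span of $\Pj$. The last tends
to zero in norm, since $P$ does not depend on $m$. Hence $SP\in[\Pj]$.

It remains to renorm $Y$. Let $t\geq1$. After multiplying the norm of
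$Y$ by a constant, we may suppose that $\|Jx\|\geq t\|x\|$ for all $x$.
The formula
\[
 |y|=\inf_{x\in X}\bigl(\|x\|+\|y-Jx\|\bigr)
\]
defines an equivalent norm with $|Jx|=\|x\|$ and
$|\Phi(R)y|\leq\|R\|\,|y|$. As $\Phi(R)$ extends $R$, the map $\Phi$ is
isometric for this norm. In the Hilbert space case, use instead
\[
 |y|^2=\inf_{x\in X}\bigl(\|x\|^2+\|y-Jx\|^2\bigr).
\]
This is an equivalent Hilbert norm for which $\Phi$ is contractive, and
\[
 (1+t^{-2})^{-1/2}\|x\|\leq|Jx|\leq\|x\|.
\]
For $y'$ orthogonal to $J(X)$ in this norm, give $Jx+y'$ the norm
$(\|x\|^2+|y'|^2)^{1/2}$. Then $J$ is isometric and
$\|\Phi\|\leq(1+t^{-2})^{1/2}$, which is at most $1+\varepsilon$ for
large $t$.
\end{proof}

\begin{corollary}\label{cor:largest}
For every $T\in\B(X)$, the set $\C\setminus\sigma_\beta(T)$ is the
largest open set on which some extension of $T$ splits.
\end{corollary}

\begin{proof}
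Theorem~\ref{thm:main} gives an extension which splits on this set. If
an extension $S$ splits on $G$, then $S$ has $(\beta)$ on $G$ by
Lemma~\ref{lem:split}, and so does $T$.
\end{proof}

We can now prove \eqref{eq:intro}.

\begin{theorem}\label{thm:beta}
For $T\in\B(X)$, the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $T$ has Bishop's property $(\beta)$;
\item[(ii)] $T$ has an approximately scalar extension;
\item[(iii)] $T$ has an approximately scalar, and hence
super-decomposable, extension $S$ with $\sigma(S)=\sigma_{ap}(T)$.
\end{enumerate}
If $X$ is a Hilbert space, the extension in \textup{(iii)} can be chosen
to act on a Hilbert space.
\end{theorem}

\begin{proof}
Assume (i), and apply Theorem~\ref{thm:main} with $J$ isometric and
$F=\sigma(S)$. The operator $S|_{\Ker(P)}$ has empty spectrum, so $P=I$
and $S\in[\Pj]$. This gives (iii), which contains (ii). Finally, (ii)
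implies (i) by Lemma~\ref{lem:split}.
\end{proof}

\begin{remark}
The Boolean algebra cannot be required to be bounded. On a Hilbert
space, a bounded Boolean algebra of projections is similar to one
consisting of orthogonal projections~\cite{Wermer1954}. The elements of
its closed span are then similar to normal operators, and their
restrictions are similar to subnormal operators. A nonzero nilpotent
operator has $(\beta)$, but is not similar to a subnormal operator.
\end{remark}

\section{Quotients, Banach algebras and doubly commuting operators}

The next theorem strengthens the other half of the result of Albrecht
and Eschmeier. Its proof uses their theorem, together with the following
properties of a decomposable operator $T$. For closed $F\subseteq\C$,
the local spectral subspace $X_T(F)$ is closed and invariant, increases
with $F$, and satisfies
\[
 X_T(F)=X_T(F\cap\sigma(T)),\qquad
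 X_T(\sigma(T))=X,\qquad
 \sigma(T|_{X_T(F)})\subseteq F.
\]
Furthermore, whenever open sets $G_1,\dots,G_n$ cover $F$,
\begin{equation}\label{eq:localized}
 X_T(F)\subseteq X_T(\overline{G_1})+\dots+X_T(\overline{G_n});
\end{equation}
see \cite{Radjabalipour1978} and \cite[Section~1.2]{LN2000}.

\begin{theorem}\label{thm:delta}
An operator $T\in\B(X)$ has property $(\delta)$ if and only if it is
similar to a quotient of an approximately scalar operator $S$. If $X$ is
reflexive, one can arrange that $\sigma(S)=\sigma_{su}(T)$. If $X$ is a
Hilbert space, one can in addition take $S$ on a Hilbert space.
\end{theorem}

\begin{proof}
By \cite{AE1997}, property $(\delta)$ characterizes the operators similar
to quotients of decomposable operators. In view of
Lemma~\ref{lem:split}, the first assertion reduces to showing that a
decomposable operator $T$ is similar to a quotient of an approximately
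scalar one.

The construction of the tree in Section~2 only involves a pair of
compact sets $\Sigma\subseteq K$. Carry it out with $K=\sigma(T)$ and
$\Sigma=\emptyset$, so that all cells are regular. By
Lemma~\ref{lem:children}(ii) and \eqref{eq:localized},
\[
 X_T(\overline{V_\alpha})\subseteq
 \sum_{\gamma\in\ch(\alpha)}X_T(\overline{V_\gamma}),
 \qquad X_T(\overline{V_{\alpha_0}})=X.
\]
Apply the open mapping theorem to the summation map on the Banach space
of those $(x_\gamma)\in\bigoplus_\gamma X_T(\overline{V_\gamma})$ whose
sum belongs to $X_T(\overline{V_\alpha})$. Proceeding level by level, we
find constants $t_j\geq1$ such that every $x\in X$ is the entry
$x_{\alpha_0}$ of a family $(x_\alpha)$ satisfying
\[
 x_\alpha\in X_T(\overline{V_\alpha}),\qquad
 x_\alpha=\sum_{\gamma\in\ch(\alpha)}x_\gamma,\qquad
 \|x_\alpha\|\leq t_j\|x\|\quad(\alpha\in\Gamma_j).
\]

Let $Y_0$ be the Banach space of all families $y=(y_\alpha)$ with
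\[
 y_\alpha\in X_T(\overline{U_\alpha}),\qquad
 y_\alpha=\sum_{\gamma\in\ch(\alpha)}y_\gamma,\qquad
 \|y\|=\sup_{j\geq0}\max_{\alpha\in\Gamma_j}
 \frac{\|y_\alpha\|}{t_j}<\infty.
\]
Let $S_0$ act on $Y_0$ by applying $T$ to each entry. Then
$\pi y=y_{\alpha_0}$ is a bounded surjection onto $X$, and
$\pi S_0=T\pi$. For $\alpha\in\Gamma_k$, define
\[
 (E_\alpha y)_\gamma=
 \begin{cases}
 y_\gamma,&\text{if $\gamma$ is $\alpha$ or a descendant of $\alpha$},\\
 y_\alpha,&\text{if $\gamma$ is an ancestor of $\alpha$},\\
 0,&\text{otherwise}.
 \end{cases}
\]
Since the sets $U_\alpha$ decrease along the tree, $E_\alpha$ is a
projection on $Y_0$, of norm at most $t_k$. These projections commute
with each other and with $S_0$. Those of a given level annihilate each
other and have sum $I$. All entries of $E_\alpha y$ belong to
$X_T(\overline{U_\alpha})$, where $T-\lambda_\alpha I$ has spectral
radius at most $4r_\alpha$. Hence the commuting operators
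\[
 Q_k=S_0-\sum_{\alpha\in\Gamma_k}\lambda_\alpha E_\alpha
\]
satisfy $r(Q_k)\leq4\cdot2^{-k}r_0$. With the notation of
Proposition~\ref{prop:norm},
\[
 S:=\Psi(S_0)=\lim_{k\to\infty}\Bigl(D_k+
 \sum_{\alpha\in\Gamma_k}\lambda_\alpha\Psi(E_\alpha)\Bigr)
\]
is approximately scalar. The operator $\pi L$ is surjective and
satisfies $(\pi L)S=T(\pi L)$, as required.

Now let $X$ be reflexive, and let $T$ be any operator with $(\delta)$.
Then $T^*$ has $(\beta)$ by \cite{AE1997}. Theorem~\ref{thm:beta} gives
an approximately scalar extension of $T^*$ with spectrum
$\sigma_{ap}(T^*)=\sigma_{su}(T)$, acting on a Hilbert space if $X$ is
one. Its adjoint is approximately scalar, has the same spectrum, and
has $T^{**}=T$ as a quotient.
\end{proof}

We have not determined whether the spectrum in Theorem~\ref{thm:delta}
can be reduced to $\sigma_{su}(T)$ on nonreflexive spaces.

Arens~\cite{Arens1958} characterized the elements of a commutative
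Banach algebra which become invertible in some isometric extension, and
Read~\cite{Read1984} removed the residual spectrum of one element in a
single extension. The lifting of the commutant in
Theorem~\ref{thm:main} gives the corresponding result for idempotents.

\begin{corollary}\label{cor:algebra}
Let $A$ be a commutative unital complex Banach algebra with $\|1\|=1$,
and let $a\in A$. Multiplication by $a$ has $(\beta)$ on $A$ if and only
if $A$ embeds isometrically and unitally in a commutative Banach algebra
$A'$ in which $a$ belongs to the closed linear span of the idempotents.
In that case $A'$ can be chosen so that
\[
 \sigma_{A'}(a)=\{\lambda\in\C:
 a-\lambda\text{ is a topological divisor of zero in }A\}.
\]
\end{corollary}

\begin{proof}
If $A'$ exists, multiplication by $a$ on $A'$ is an approximately scalar
extension of multiplication by $a$ on $A$, and Theorem~\ref{thm:beta}
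applies. Conversely, identify $A$ with its algebra of multiplication
operators, and apply Theorem~\ref{thm:main} to $T=a$, with $\Phi$
isometric. As in the proof of Theorem~\ref{thm:beta},
$\Phi(a)\in[\Pj]$. Let $A'$ be a maximal commutative subalgebra of
$\B(Y)$ containing $\Phi(A)$ and $\Pj$. It is closed and inverse closed,
so $\sigma_{A'}(\Phi(a))=\sigma(S)=\sigma_{ap}(T)$.
\end{proof}

Hilbert space operators $T_1,\dots,T_n$ \emph{doubly commute} if $T_i$
commutes with $T_j$ and $T_j^*$ whenever $i\ne j$. Wolff~\cite{Wolff1999}
proved that $(\beta)$ passes to tensor product tuples of Hilbert space
operators. For doubly commuting operators, which need not come from a
tensor product, Theorem~\ref{thm:main} can be iterated. We need the
following observation.

\begin{lemma}\label{lem:star}
Let $H,H'$ be Hilbert spaces, $\mathcal C\subseteq\B(H)$ a unital
$C^*$-algebra, and $\pi:\mathcal C\to\B(H')$ a unital $*$-homomorphism.
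If $T\in\mathcal C$ has $(\beta)$, then so does $\pi(T)$.
\end{lemma}

\begin{proof}
Let $\Delta'$ and $\Delta$ be open discs with
$\overline{\Delta'}\subseteq\Delta$. Since convergence in
$A^2(\Delta,H)$ implies locally uniform convergence, property $(\beta)$
gives a constant $c$ such that
\[
 \|f\|_{L^2(\Delta')}^2\leq c\,\|(z-T)f\|_{L^2(\Delta)}^2
\]
for all $H$-valued polynomials $f$. For polynomials of degree at most
$m$, this expresses the positivity of a matrix of order $m+1$ whose
entries are polynomials in $T$ and $T^*$. Applying $\pi$ preserves
positivity, so the same inequality holds for $\pi(T)$. By Taylor
expansion, it extends to all $H'$-valued functions holomorphic near
$\overline\Delta$. This implies $(\beta)$ for $\pi(T)$.
\end{proof}

\begin{corollary}\label{cor:doubly}
Let $T_1,\dots,T_n$ be doubly commuting operators on a complex Hilbert
space $H$, and let $R$ belong to the norm closed unital algebra they
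generate. If each $T_i$ has $(\beta)$, then $R$ has $(\beta)$. If each
$T_i$ is decomposable, then $R$ is decomposable.
\end{corollary}

\begin{proof}
Suppose that each $T_i$ has $(\beta)$. For $k=0,\dots,n$ we construct a
Hilbert space $Y$, a bounded-below operator $J:H\to Y$, commuting
operators $S_1,\dots,S_n$ on $Y$, and a Boolean algebra $\Pj$ of
projections commuting with them, such that:
\begin{enumerate}
\item[(a)] $S_iJ=JT_i$, and
$\|p(S_1,\dots,S_n)\|\leq\|p(T_1,\dots,T_n)\|$ for every polynomial $p$;
\item[(b)] $S_1,\dots,S_k\in[\Pj]$;
\item[(c)] $S_{k+1},\dots,S_n$ doubly commute and have $(\beta)$.
\end{enumerate}
For $k=0$, take $Y=H$ and $\Pj=\{0,I\}$. Given these objects for some
$k<n$, apply Theorem~\ref{thm:main} to $S_{k+1}$, with a Hilbert space
and a contractive homomorphism $\Phi$. The domain of $\Phi$ contains
$\Pj$, all the $S_i$, and the unital $C^*$-algebra $\mathcal C$
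generated by $S_{k+2},\dots,S_n$. A contractive unital homomorphism
sends unitaries to unitaries, so $\Phi|_{\mathcal C}$ is a
$*$-homomorphism. By Lemma~\ref{lem:star}, the operators
$\Phi(S_{k+2}),\dots,\Phi(S_n)$ have $(\beta)$, and they doubly commute.
Replace each $S_i$ by $\Phi(S_i)$, and $\Pj$ by the Boolean algebra
generated by $\Phi(\Pj)$ and the new projections. Composing the two
embeddings gives (a)--(c) for $k+1$.

At the last stage, (a) and (b) give $\widetilde R\in[\Pj]$ with
$\widetilde RJ=JR$. By Lemma~\ref{lem:split}, $R$ has $(\beta)$.

Finally, an operator is decomposable if and only if both it and its
adjoint have $(\beta)$; see \cite[Section~2.5]{LN2000}. The second
assertion follows by applying the first to $T_1,\dots,T_n$ and to
$T_1^*,\dots,T_n^*$.
\end{proof}

\end{document}
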